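\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\AG}{A_\Gamma}
\newcommand{\Cay}[2]{{\rm Cay}(#1,#2)}
\newcommand{\MCay}{\Cay{\AG}{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}

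\title{Walls and the diameter of the Artin monoid Cayley graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Cayley graph of an infinite type Artin group with respect to its positive monoid always has infinite diameter, as conjectured by Boyd, Charney, Morris-Wright and Rees. In fact this graph retracts onto an isometrically embedded copy of the monoid Cayley graph of a free group of rank two. For irreducible groups we show that the diameter stays infinite after adding all conjugates of the monoid and all proper parabolic subgroups to the generating set, because an infinite-dimensional space of homogeneous quasimorphisms vanishes on all of these. Finally, we construct flats in the monoid Cayley graph of an irreducible affine Artin group, and deduce that this graph is not hyperbolic when there are at least four generators.
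\end{abstract}

\maketitle

\section{Introduction}

Artin groups generalize braid groups in the way that Coxeter groups generalize symmetric groups. Each contains a monoid of positive elements, which is much better understood than the group itself. This paper concerns the number of positive and negative factors needed to write an element of the group.

Let $\Gamma$ be a simplicial graph with finite vertex set $X$, in which each edge $\{s,t\}$ carries an integer label $m_{s,t}\geq2$. Put $m_{s,t}=\infty$ when distinct vertices $s,t$ are not adjacent. The \emph{Artin group} of $\Gamma$ is
\[
\AG=\langle X\mid \underbrace{sts\cdots}_{m_{s,t}}=\underbrace{tst\cdots}_{m_{s,t}}\ \text{ for each edge }\{s,t\}\rangle ,
\]
and the \emph{Coxeter group} $W=W_\Gamma$ is its quotient by the relations $s^2=e$. The group $\AG$ has \emph{spherical type} if $W$ is finite and \emph{infinite type} otherwise. We write $M=\AG^+$ for the submonoid generated by $X$. By \cite{Paris}, it is the monoid given by the same presentation.

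The \emph{monoid Cayley graph} $\MCay$ was introduced by Boyd, Charney, Morris-Wright and Rees \cite{BCMR}. In spherical type every element is a quotient of two positive elements \cite{BS,Deligne}, so this graph has diameter at most two. They conjectured that its diameter is infinite in all other cases \cite[Conjecture 2.1]{BCMR}. They proved this when some $m_{s,t}$ is infinite, when $\Gamma$ has a triangle whose labels are all at least $3$, and when $\Gamma$ has a triangle with no label $3$ and at most one label $2$ \cite[Theorem 6.1]{BCMR}. They also report a proof by Juh\'asz for triangles labelled $(2,3,n)$ with $n\geq6$. We know of no later progress. These results do not apply when all $3$-generator special subgroups have spherical type, as happens for every irreducible affine group on four or more generators. We prove the conjecture in full, in the following stronger form. Here $F_2$ is the free group on $a,b$, and $F_2^+$ is the monoid generated by $a,b$.

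\begin{introthm}{\ref{Thm:Main}}
If $\AG$ has infinite type, then $\MCay$ has infinite diameter. More precisely, there are $x,y\in M$ such that the homomorphism $a\mapsto x$, $b\mapsto y$ embeds $\Cay{F_2}{F_2^+}$ isometrically in $\MCay$, as a retract. In particular, $(xy^{-1})^n$ lies at distance exactly $2|n|$ from the identity.
\end{introthm}

It follows that the coned-off Deligne complex of \cite{BCMR} is unbounded for every Artin group of infinite type (Corollary \ref{Cor:Deligne}).

The diameter remains infinite for much larger generating sets. For $T\subseteq X$, let $A_T$ be the \emph{special subgroup} generated by $T$. Its conjugates are called \emph{parabolic subgroups}. The \emph{components} of $X$ are the connected components of the graph that joins $s$ to $t$ when $m_{s,t}\geq3$ (including $\infty$), and $\AG$ is \emph{irreducible} if there is only one. For a family $\cT$ of subsets of $X$, let $N_\cT$ be the union of all conjugates of $M$ and all conjugates of the subgroups $A_T$, $T\in\cT$.

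\begin{introthm}{\ref{Thm:Conj}}
The graph $\Cay{\AG}{N_\cT}$ has infinite diameter if and only if some infinite type component of $X$ is contained in no member of $\cT$. In that case the homogeneous quasimorphisms on $\AG$ that vanish on $N_\cT$ form an infinite-dimensional space, and $\Z^n$ embeds quasi-isometrically in $\Cay{\AG}{N_\cT}$ for every $n$.
\end{introthm}

Once $\MCay$ is known to be unbounded, one can ask whether it is hyperbolic. For the affine groups mentioned above it is not.

\begin{introthm}{\ref{Thm:Affine}}
Let $\AG$ be irreducible of affine type, and let $k=\lfloor |X|/2\rfloor$. Then $\Cay{F_2^k}{(F_2^+)^k}$ embeds isometrically in $\MCay$, as a retract. In particular $\MCay$ contains an isometric copy of $(\Z^k,2\|\cdot\|_\infty)$, and it is not Gromov hyperbolic if $|X|\geq4$.
\end{introthm}

The proofs in \cite{BCMR} rest on algorithms that produce geodesic words over $X$ in special classes of Artin groups \cite{HR,BCM}. We need no information about such words. Nor do we use the recently announced solutions of the $K(\pi,1)$ conjecture and the word problem \cite{OA1,OA2}. Instead, we regard a word as a path in $W$ and record how it crosses a chosen family of walls. If no defining relation involves two of the chosen walls, then the record, read in a free group, depends only on the element of $\AG$. Positive words have positive records, and this bounds distances in $\MCay$ from below. Two walls suffice for Theorem \ref{Thm:Main}.

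The ingredients have precedents. Retractions onto special subgroups, due to Godelle--Paris \cite{GP} and Charney--Paris \cite{CP}, are used to bound distances in \cite[Proposition 2.2]{BCMR}. Our record is a combinatorial form of the classical operation of forgetting hyperplanes of an arrangement, and it can also be extracted from the presentation of pure virtual Artin groups by Bellingeri, Paris and Thiel \cite[Theorem 2.6]{BPT}. The use of congruences to separate walls goes back to Millson \cite{Millson}; see \cite{DJ} for the resulting actions of Coxeter groups on products of trees. The quasimorphisms are variants of those of Brooks \cite{Brooks}.

Section \ref{Sec:Cayley} fixes notation and describes the retractions we use. Section \ref{Sec:Criterion} gives a criterion for infinite diameter, and Section \ref{Sec:Infinite} verifies it for all groups of infinite type. Sections \ref{Sec:Conj} and \ref{Sec:Affine} prove the other two theorems.

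\section{The monoid Cayley graph}\label{Sec:Cayley}

For a group $G$ generated by a set $S$, the graph $\Cay{G}{S}$ has vertex set $G$ and an edge from $g$ to $gs$ for each $s\in S$. Paths may traverse edges in either direction. We write $|g|_S$ for the distance from $e$ to $g$, so that $|g|_M$ is the least number of factors from $M\cup M^{-1}$ with product $g$.

In a free group these distances are easy to compute. A \emph{block} of a word is a maximal nonempty subword whose letters all have the same sign.

\begin{lemma}\label{Lem:Free}
Let $F$ be a free group, and let $F^+$ be the monoid generated by a basis. Then $|f|_{F^+}$ is the number of blocks of the freely reduced word for $f$.
\end{lemma}

\begin{proof}
The blocks give a factorization of $f$. Conversely, a product of $n$ positive or negative words has at most $n$ blocks, and deleting letters never increases the number of blocks.
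\end{proof}

\begin{definition}
Let $G$ be a group generated by a submonoid $G^+$. A map $\rho\colon\AG\to G$ is \emph{monotone} if $\rho(e)=e$ and $\rho(gm)\in\rho(g)G^+$ for all $g\in\AG$ and $m\in M$. We call $G$ a \emph{positive retract} of $\AG$ if there are a homomorphism $\iota\colon G\to\AG$ with $\iota(G^+)\subseteq M$ and a monotone map $\rho\colon\AG\to G$ with $\rho\circ\iota={\rm id}$.
\end{definition}

Note that $\rho$ is not required to be a homomorphism.

\begin{lemma}\label{Lem:Retract}
A monotone map satisfies $|\rho(g)|_{G^+}\leq|g|_M$. If $G$ is a positive retract of $\AG$, then $\iota$ embeds $\Cay{G}{G^+}$ isometrically in $\MCay$, and $\iota\circ\rho$ is a retraction onto its image.
\end{lemma}

\begin{proof}
Both $\rho$ and $\iota$ send adjacent vertices to adjacent or equal vertices, so neither increases distances. If $\rho\circ\iota={\rm id}$, then $\iota$ cannot decrease them.
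\end{proof}

\section{A criterion for infinite diameter}\label{Sec:Criterion}

In this section we construct monotone maps to free groups and give a condition under which $F_2$ is a positive retract of $\AG$. The image in $W$ of an element or word $g$ is denoted $\bar g$, and $g$ is \emph{pure} if $\bar g=e$.

\subsection{Roots}
Let $V$ be the real vector space with basis $\{\alpha_s\}_{s\in X}$, and let $V_T$ be the span of $\{\alpha_t\}_{t\in T}$. Define a symmetric bilinear form by $\ip{\alpha_s}{\alpha_s}=2$ and $\ip{\alpha_s}{\alpha_t}=-2\cos(\pi/m_{s,t})$, read as $-2$ if $m_{s,t}=\infty$. The group $W$ acts on $V$ by $sv=v-\ip{v}{\alpha_s}\alpha_s$ and preserves the form. The set of \emph{roots} is $\Phi=\{w\alpha_s: w\in W,\ s\in X\}$.

The \emph{root sequence} of a word $s_1^{\epsilon_1}\cdots s_n^{\epsilon_n}$, with $s_i\in X$ and $\epsilon_i=\pm1$, is
\[
\beta_1,\dots,\beta_n,\qquad\text{where }\ \beta_i=\epsilon_i\,s_1\cdots s_{i-1}\alpha_{s_i}.
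\]
A positive word is \emph{$W$-reduced} if its length is the word length $\ell(w)$ of its image $w\in W$. We use the following standard facts; see \cite[Chapter 5]{Humphreys} and \cite[Chapter 4]{BB}.

\begin{itemize}
\item[(R1)] Each root is positive or negative, that is, its coordinates are all $\geq0$ or all $\leq0$. The root $w\alpha_s$ is positive if and only if $\ell(ws)>\ell(w)$.
\item[(R2)] The root sequence of a $W$-reduced word for $w$ lists, without repetition, the positive roots $\beta$ for which $w^{-1}\beta$ is negative.
\item[(R3)] Every root in $V_T$ has the form $u\alpha_t$ with $t\in T$ and $u\in W_T=\langle T\rangle\leq W$.
\end{itemize}

Let $\{s,t\}$ be an edge of $\Gamma$ with label $m$. The two sides of the corresponding relation are $W$-reduced. By (R2), their root sequences list the same $m$ distinct roots, and we call this set $\Phi^+_{s,t}$. It is the set of positive roots of the dihedral group $W_{\{s,t\}}$ in the Euclidean plane $V_{\{s,t\}}$, so two distinct members make an angle $j\pi/m$ with $0<j<m$. Their inner product therefore lies in
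\[
C=\{2\cos(j\pi/m): m\text{ is an edge label of }\Gamma,\ 0<j<m\},
\]
which is a finite subset of the open interval $(-2,2)$.

\begin{definition}
A set $\Psi\subseteq\Phi$ is \emph{sparse} if it contains at most one element of $w\Phi^+_{s,t}$, for every $w\in W$ and every edge $\{s,t\}$ of $\Gamma$.
\end{definition}

Translates of sparse sets by elements of $W$ are sparse. If $\ip{\beta}{\gamma}\notin C$ for all distinct $\beta,\gamma\in\Psi$, then $\Psi$ is sparse.

\subsection{Monotone maps to free groups}
For $\Psi\subseteq\Phi$, let $F(\Psi)\leq F(\Phi)$ be the free group on symbols $z_\beta$, $\beta\in\Psi$, and let $F(\Psi)^+$ be the monoid they generate. The group $W$ acts on $F(\Phi)$ by $w\cdot z_\beta=z_{w\beta}$. For a word $\omega=s_1^{\epsilon_1}\cdots s_n^{\epsilon_n}$ with root sequence $\beta_1,\dots,\beta_n$, put
\[
\rho_\Psi(\omega)=\prod_{i\,:\,\beta_i\in\Psi}z_{\beta_i}^{\epsilon_i}\ \in F(\Psi),
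\]
with the factors in order of increasing $i$.

\begin{proposition}\label{Prop:Rho}
If $\Psi$ is sparse, then $\rho_\Psi(\omega)$ depends only on the element of $\AG$ represented by $\omega$. The resulting map $\rho_\Psi\colon\AG\to F(\Psi)$ is monotone, and
\begin{equation}\label{Eq:Cocycle}
\rho_\Psi(gh)=\rho_\Psi(g)\,\bigl(\bar g\cdot\rho_{\bar g^{-1}\Psi}(h)\bigr)\qquad\text{for all }g,h\in\AG.
\end{equation}
In particular $\rho_\Psi(gh)=\rho_\Psi(g)\rho_\Psi(h)$ whenever $g$ is pure.
\end{proposition}

\begin{proof}
Two words represent the same element if and only if they are related by moves of two kinds: inserting or deleting a subword $s^\epsilon s^{-\epsilon}$, and replacing one side of a defining relation by the other. Such a move preserves the image in $W$ of the affected subword, so it does not change the roots attached to the other letters. Let $w\in W$ be the image of the prefix preceding the affected subword.

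The two letters of $s^\epsilon s^{-\epsilon}$ have roots $\epsilon w\alpha_s$ and $-\epsilon ws\alpha_s=\epsilon w\alpha_s$. These roots are equal and the exponents are opposite, so the subword contributes trivially to $\rho_\Psi$.

The letters on either side of a defining relation are positive, and their roots list $w\Phi^+_{s,t}$ without repetition. If this set misses $\Psi$, neither side contributes. Otherwise it meets $\Psi$ in a single root $\beta$, and each side contributes $z_\beta$. Hence $\rho_\Psi$ is well defined on $\AG$.

The root sequence of a concatenation $\omega\omega'$ is that of $\omega$, followed by the translate under $\bar\omega$ of that of $\omega'$. This gives \eqref{Eq:Cocycle}. If $h\in M$, then the second factor in \eqref{Eq:Cocycle} can be computed from a positive word and so lies in $F(\Psi)^+$. Thus $\rho_\Psi$ is monotone.
\end{proof}

\subsection{The criterion}
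For a positive word $v$, let $v^{\rm rev}$ be the same word read backwards.

\begin{theorem}\label{Thm:Criterion}
Let $s\in X$, and let $v$ be a nonempty positive word such that $sv$ is $W$-reduced. Let $\gamma$ be the last term of the root sequence of $v$, and suppose that $\ip{\alpha_s}{\gamma}\notin C$. Then $F_2$ is a positive retract of $\AG$, with
\[
\iota(a)=s^2,\qquad \iota(b)=v\,v^{\rm rev}.
\]
\end{theorem}

\begin{proof}
Let $\gamma_1,\dots,\gamma_n=\gamma$ be the root sequence of $v$. By (R2) these roots are positive and distinct. Applying (R2) to $sv$ shows that each $s\gamma_i$ is positive, so no $\gamma_i$ equals $\alpha_s$. Hence $\Psi=\{\alpha_s,\gamma\}$ has two elements, and it is sparse by hypothesis. Identify $F(\Psi)$ with $F_2$ by $z_{\alpha_s}=a$ and $z_\gamma=b$.

The root sequence of $s^2$ is $\alpha_s,-\alpha_s$, and that of $v\,v^{\rm rev}$ is
\[
\gamma_1,\dots,\gamma_n,-\gamma_n,\dots,-\gamma_1 .
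\]
So $\rho_\Psi(\iota(a))=a$ and $\rho_\Psi(\iota(b))=b$. Both $\iota(a)$ and $\iota(b)$ are positive and pure. By Proposition \ref{Prop:Rho}, the map $\rho_\Psi$ is monotone and $\rho_\Psi\circ\iota$ is a homomorphism, which must be the identity.
\end{proof}

The criterion is easy to check in examples. Here are two that are not covered by \cite[Theorem 6.1]{BCMR}.

\begin{example}
Let $X=\{s,t,r\}$ with $m_{s,r}=2$, $m_{s,t}=3$ and $m_{t,r}=n\geq6$. Put $\lambda=2\cos(\pi/n)$. For $v=trt$ we find $\gamma=(\lambda^2-1)\alpha_t+\lambda\alpha_r$, so $\ip{\alpha_s}{\gamma}=1-\lambda^2\leq-2$. The criterion applies, with $\iota(a)=s^2$ and $\iota(b)=trt^2rt$.
\end{example}

\begin{example}
In type $\widetilde A_n$, $n\geq2$, number the generators $s_0,\dots,s_n$ cyclically. For $v=s_1\cdots s_n$ we find $\gamma=\alpha_{s_1}+\dots+\alpha_{s_n}$, so $\ip{\alpha_{s_0}}{\gamma}=-2$. The criterion applies, with $\iota(a)=s_0^2$ and $\iota(b)=s_1\cdots s_{n-1}s_n^2s_{n-1}\cdots s_1$.
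\end{example}

\section{The infinite type case}\label{Sec:Infinite}

We now show that the criterion holds whenever $W$ is infinite. This follows by the pigeonhole principle from the next lemma.

\begin{lemma}\label{Lem:Partition}
There is a finite partition $\cP$ of $\Phi$, whose classes are permuted by $W$, such that every $\Psi\in\cP$ has the following properties.
\begin{enumerate}
\item If $\beta,\gamma\in\Psi$, then $\pm\ip{\beta}{\gamma}\notin C$. In particular, $\Psi$ and $\Psi\cup-\Psi$ are sparse.
\item If $\beta\in\Psi$, then $-\beta\notin\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cO=\Z[C]\subset\R$. As $C$ is a finite set of algebraic integers, $\cO$ is a free abelian group of finite rank. So there is a positive integer $q$ such that $q\cO$ contains none of the finitely many nonzero numbers $4$ and $c\pm2$, $c\in C$.

Let $L=\bigoplus_{s\in X}\cO\alpha_s$. The form takes values in $\cO$ on $L$, so $L$ is $W$-invariant and contains $\Phi$. Partition $\Phi$ by congruence modulo $qL$. There are finitely many classes because $L/qL$ is finite, and $W$ permutes them. If $\beta$ and $\gamma$ are congruent, then $\ip{\beta}{\gamma}\equiv\ip{\beta}{\beta}=2$ modulo $q\cO$. By the choice of $q$, this excludes both $\pm\ip{\beta}{\gamma}\in C$ and $\ip{\beta}{\gamma}=-2$.
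\end{proof}

We fix such a partition for the rest of the paper.

\begin{theorem}\label{Thm:Main}
If $\AG$ has infinite type, then $\MCay$ has infinite diameter. More precisely, there are $x,y\in M$ such that the homomorphism $a\mapsto x$, $b\mapsto y$ embeds $\Cay{F_2}{F_2^+}$ isometrically in $\MCay$, as a retract. In particular, $(xy^{-1})^n$ lies at distance exactly $2|n|$ from the identity.
\end{theorem}

\begin{proof}
Since $W$ is infinite and $X$ is finite, there is a $W$-reduced word $s_1\cdots s_l$ with $l>|\cP|$. Two terms $\beta_i,\beta_j$ of its root sequence, with $i<j$, lie in the same class. Put $s=s_i$ and $v=s_{i+1}\cdots s_j$, so that $sv$ is $W$-reduced, and let $\gamma$ be the last term of the root sequence of $v$. With $w=s_1\cdots s_i\in W$ we have $\beta_i=-w\alpha_s$ and $\beta_j=w\gamma$. Hence $\ip{\alpha_s}{\gamma}=-\ip{\beta_i}{\beta_j}\notin C$.

By Theorem \ref{Thm:Criterion} and Lemma \ref{Lem:Retract}, the elements $x=s^2$ and $y=v\,v^{\rm rev}$ give the required embedding. By Lemma \ref{Lem:Free}, $|(xy^{-1})^n|_M=|(ab^{-1})^n|_{F_2^+}=2|n|$.
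\end{proof}

The coned-off Deligne complex $C\mathcal D_\Gamma$ is obtained from the Deligne complex by coning off every translate of the monoid Deligne complex. In infinite type it is quasi-isometric to $\MCay$ \cite[Theorem 3.2]{BCMR}.

\begin{corollary}\label{Cor:Deligne}
For every Artin group of infinite type, $C\mathcal D_\Gamma$ has infinite diameter.\qed
\end{corollary}

The words constructed in \cite{BCMR} are geodesic over $X$ as well as over $M$. Words with both properties exist in general, and can be found above any geodesic ray of $W$.

\begin{proposition}
Let $s_1s_2\cdots$ be an infinite word whose finite prefixes are $W$-reduced. There are signs $\epsilon_i$ such that $s_1^{\epsilon_1}s_2^{\epsilon_2}\cdots$ has infinitely many blocks and, for every $n$, the product $w_n$ of the first $n$ blocks is geodesic over $X$ and satisfies $|w_n|_M=n$.
\end{proposition}

\begin{proof}
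The terms of the root sequence are positive and distinct, and infinitely many lie in $\Psi'=\Psi\cup-\Psi$ for some $\Psi\in\cP$. Cut the word immediately after each letter whose root lies in $\Psi'$, and give the pieces alternating signs. This changes each root at most by a sign. So $\rho_{\Psi'}(w_n)$ is a product of $n$ distinct generators with alternating exponents, and $|w_n|_M=n$ by Lemmas \ref{Lem:Free} and \ref{Lem:Retract}. The word $w_n$ is geodesic over $X$ because its length is $\ell(\bar w_n)$.
\end{proof}

\section{Adding conjugates and parabolic subgroups}\label{Sec:Conj}

A \emph{quasimorphism} on a group is a real function $\psi$ whose \emph{defect} $\sup_{g,h}|\psi(gh)-\psi(g)-\psi(h)|$ is finite. Its \emph{homogenization} $\phi(g)=\lim_{n\to\infty}\psi(g^n)/n$ is again a quasimorphism. It is \emph{homogeneous}, meaning that $\phi(g^n)=n\phi(g)$ for all $n\in\Z$, and it is invariant under conjugation \cite[Section 2.2]{Calegari}. Recall that $N_\cT$ is the union of all conjugates of $M$ and of the subgroups $A_T$, $T\in\cT$.

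\begin{theorem}\label{Thm:Conj}
The graph $\Cay{\AG}{N_\cT}$ has infinite diameter if and only if some infinite type component of $X$ is contained in no member of $\cT$. In that case the homogeneous quasimorphisms on $\AG$ that vanish on $N_\cT$ form an infinite-dimensional space, and $\Z^n$ embeds quasi-isometrically in $\Cay{\AG}{N_\cT}$ for every $n$.
\end{theorem}

To control parabolic subgroups we need the following fact about roots, whose proof is postponed to the end of the section.

\begin{proposition}\label{Prop:Span}
If $W$ is infinite and irreducible and $T\subsetneq X$, then no class of $\cP$ is contained in $V_T$.
\end{proposition}

\subsection{Counting quasimorphisms}
We identify elements of $F(\Phi)$ with freely reduced words, and write $|u|$ for the number of letters of $u$. For $u\neq e$, let $c_u(f)$ be the number of positions in $f$ at which a subword belonging to the orbit $W\cdot u$ begins. Put $H_u=c_u-c_{u^{-1}}$, and define
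\[
\psi_u(g)=\sum_{\Psi\in\cP}H_u(\rho_\Psi(g))\qquad(g\in\AG).
\]
Call $u$ \emph{mixed} if it has letters of both signs. The \emph{roots of $u$} are those $\beta$ for which $z_\beta$ or $z_\beta^{-1}$ occurs in $u$.

\begin{lemma}\label{Lem:QM}
The function $\psi_u$ is a quasimorphism. Its homogenization $\phi_u$ has the following properties.
\begin{enumerate}
\item If $u$ is mixed, then $\phi_u$ vanishes on every conjugate of $M$.
\item If no $W$-translate of the set of roots of $u$ lies in $V_T$, then $\phi_u$ vanishes on every conjugate of $A_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $H_u$ is $W$-invariant and satisfies $H_u(f^{-1})=-H_u(f)$. If there is no cancellation in a product $ff'$, then $0\leq c_u(ff')-c_u(f)-c_u(f')\leq|u|$, and likewise for $u^{-1}$. So in this case $|H_u(ff')-H_u(f)-H_u(f')|\leq|u|$. In general we can write $f=f_1d$, $f'=d^{-1}f_2$ and $ff'=f_1f_2$, all three without cancellation. Hence $H_u$ has defect at most $3|u|$. By \eqref{Eq:Cocycle} and $W$-invariance,
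\[
\bigl|H_u(\rho_\Psi(gh))-H_u(\rho_\Psi(g))-H_u(\rho_{\bar g^{-1}\Psi}(h))\bigr|\leq3|u| .
\]
As $\Psi$ runs over $\cP$, so does $\bar g^{-1}\Psi$. Summing shows that $\psi_u$ has defect at most $3|u||\cP|$.

If $g\in M$, then every $\rho_\Psi(g)$ is positive and has no mixed subword. If $g\in A_T$, then the roots of every $\rho_\Psi(g)$ lie in $V_T$. Under the respective hypotheses, $\psi_u$ therefore vanishes on $M$ or on $A_T$. These sets are closed under positive powers, so $\phi_u$ vanishes on them too, and hence on their conjugates.
\end{proof}

To see that some $\phi_u$ are nonzero, we must rule out cancellation between the different classes of $\cP$. Words with one very long block achieve this.

\begin{lemma}\label{Lem:Block}
Let $\epsilon$ be a sign. Suppose that $f\in F(\Phi)$ has at most $p$ letters of sign $\epsilon$, and that $u$ is mixed and has a block of sign $\epsilon$ and length greater than $p$. Then $c_u(f^n)$ is bounded for $n\geq1$.
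\end{lemma}

\begin{proof}
We may assume $f\neq e$. Write $f=df_0d^{-1}$ without cancellation and with $f_0$ cyclically reduced. If $f_0$ is not mixed, neither is $f_0^n$. If $f_0$ is mixed, then every block of $f_0^n$ is a subword of a cyclic permutation of $f_0$, so the blocks of sign $\epsilon$ have length at most $p$. In both cases $f_0^n$ contains no translate of $u$. A translate of $u$ in $f^n=df_0^nd^{-1}$ must therefore begin in $d$ or end in $d^{-1}$, which gives $c_u(f^n)\leq2|d|$.
\end{proof}

\begin{proposition}\label{Prop:Triangular}
Let $\AG$ be irreducible of infinite type. There are elements $g_1,g_2,\dots$ of $\AG$ and homogeneous quasimorphisms $\phi_1,\phi_2,\dots$, vanishing on all conjugates of $M$ and of the subgroups $A_T$ with $T\neq X$, such that
\[
\phi_j(g_j)\geq1\quad\text{for all }j,\qquad \phi_j(g_i)=0\quad\text{for }i<j.
\]
\end{proposition}

\begin{proof}
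Fix $s\in X$, put $\alpha=\alpha_s$, and let $\Psi\in\cP$ be the class of $\alpha$. Choose a subset $B=\{\alpha,\beta_1,\dots,\beta_r\}$ of $\Psi$ that is a basis for the span of $\Psi$. For $w\in W$, the set $wB$ has the same span as the class $w\Psi$. By Proposition \ref{Prop:Span}, no translate of $B$ lies in $V_T$ for any $T\neq X$. Taking $T=\{s\}$ shows that $r\geq1$.

Write $\beta_l=\bar h_l\alpha_{t_l}$ with $h_l\in\AG$ and $t_l\in X$, and consider the pure element $p_l=h_lt_l^2h_l^{-1}$. Appending $t_l^2$ to a word for $h_l$ appends $\beta_l,-\beta_l$ to its root sequence, and $-\beta_l\notin\Psi$. Hence
\[
\rho_\Psi(p_l)\rho_\Psi(h_l)=\rho_\Psi(h_lt_l^2)=\rho_\Psi(h_l)z_{\beta_l},
\]
so $\rho_\Psi(p_l)$ is conjugate to $z_{\beta_l}$. Similarly $\rho_\Psi(s^2)=z_\alpha$.

Let $h=(p_1\cdots p_r)^{-1}$. Each $z_{\beta_l}$ has exponent sum $-1$ in $\rho_\Psi(h)$, so each letter $z_{\beta_l}^{-1}$ occurs in this word. After multiplying $h$ on the left and right by powers of $s^2$, we may also assume that $\rho_\Psi(h)$ neither begins nor ends with $z_\alpha^{\pm1}$. The element $h$ is still pure. Let $p=|h|_X$, choose integers with $K_1>p$ and $K_{j+1}>p+2K_j$, and set
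\[
g_j=hs^{2K_j},\qquad u_j=\rho_\Psi(g_j)=\rho_\Psi(h)z_\alpha^{K_j},\qquad \phi_j=\phi_{u_j}.
\]
The word $u_j$ is cyclically reduced and mixed, and its roots include $B$. By Lemma \ref{Lem:QM}, $\phi_j$ has the required vanishing properties.

Let $\Psi'\in\cP$ be any class, and put $f=\rho_{\Psi'}(g_i)$. Since $g_i$ is pure, $\rho_{\Psi'}(g_i^n)=f^n$. The element $g_i$ is represented by a word with at most $p$ negative letters and at most $p+2K_i$ positive letters, so the same bounds hold for $f$. The word $u_j^{-1}$ has a negative block of length at least $K_j>p$. By Lemma \ref{Lem:Block}, $c_{u_j^{-1}}(f^n)$ is bounded in $n$. Therefore
\[
\phi_j(g_i)=\lim_{n\to\infty}\frac1n\sum_{\Psi'\in\cP}c_{u_j}\bigl(\rho_{\Psi'}(g_i)^n\bigr).
\]
If $i<j$, then $u_j$ has a positive block of length at least $K_j>p+2K_i$. Every summand is then bounded by Lemma \ref{Lem:Block}, and the limit is $0$. If $i=j$, the summands are nonnegative and the one for $\Psi'=\Psi$ is $c_{u_j}(u_j^n)\geq n$, so the limit is at least $1$.
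\end{proof}

\subsection{Proof of the theorem}
The passage from quasimorphisms to embeddings of $\Z^n$ is a standard argument for conjugation-invariant metrics; compare \cite{BGKM}.

\begin{proof}[Proof of Theorem \ref{Thm:Conj}]
The group $\AG$ is the direct product of a special subgroup of spherical type and the groups $A_{Y_1},\dots,A_{Y_r}$, where the $Y_i$ are the components of infinite type. If each $Y_i$ lies in a member of $\cT$, then the diameter is at most $r+2$.

Suppose instead that $Y=Y_i$ lies in no member of $\cT$. The projection $\AG\to A_Y$ sends $M$ to $A_Y^+$, and sends $A_T$ to $A_{T\cap Y}$, where $T\cap Y\neq Y$ for $T\in\cT$. Apply Proposition \ref{Prop:Triangular} to $A_Y$ and compose with this projection. We obtain elements $g_i\in\AG$ and homogeneous quasimorphisms $\phi_j$ vanishing on $N_\cT$, such that for every $n$ the matrix $(\phi_j(g_i))_{i,j\leq n}$ is triangular and invertible. In particular the $\phi_j$ are linearly independent.

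Define $\eta\colon\Z^n\to\Cay{\AG}{N_\cT}$ by $\eta(k_1,\dots,k_n)=g_1^{k_1}\cdots g_n^{k_n}$. Changing $k_i$ by one multiplies the value on the right by a conjugate of $g_i^{\pm1}$. Since $|\cdot|_{N_\cT}$ is conjugation invariant, $\eta$ is Lipschitz. The map $\phi=(\phi_1,\dots,\phi_n)$ from this graph to $\R^n$ is also Lipschitz, because $\phi_j$ changes by at most its defect along an edge. Finally, $\phi_j(\eta(k_1,\dots,k_n))$ differs from $\sum_ik_i\phi_j(g_i)$ by at most $n-1$ times the defect of $\phi_j$. Thus $\phi\circ\eta$ is at bounded distance from an invertible linear map. It follows that $\eta$ is a quasi-isometric embedding, and in particular that the diameter is infinite.
\end{proof}

\begin{remark}
The union of the conjugates of $M$ cannot be replaced by the monoid $Q$ that it generates. As $Q$ is conjugation invariant, the identity $q_1^{-1}q_2=(q_1^{-1}q_2q_1)q_1^{-1}$ shows that $QQ^{-1}$ is a subgroup. So $\Cay{\AG}{Q}$ always has diameter at most two.
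\end{remark}

It remains to prove the fact about roots that we assumed.

\begin{proof}[Proof of Proposition \ref{Prop:Span}]
Let $W_0$ be the kernel of the action of $W$ on $\cP$. It is a normal subgroup of finite index. Suppose that a class $\Psi$ lies in $V_T$. We derive a contradiction in three steps.

\emph{Step 1: $W_0$ preserves $V_J$ for some $J$ with $\emptyset\neq J\neq X$.}
Let $U\subseteq V_T$ be the span of $W_T\Psi$. As $W_T\Psi$ is a union of classes, $U$ is invariant under both $W_0$ and $W_T$. Put $J=\{t\in T:\alpha_t\in U\}$. For $t\in T\setminus J$ and $v\in U$, the vector $v-tv$ is a multiple of $\alpha_t$ lying in $U$, so it is zero. Hence $V_J\subseteq U$ is $W_T$-invariant. By (R3), each root in $W_T\Psi$ is $u\alpha_t$ with $u\in W_T$ and $t\in T$. Then $\alpha_t\in U$, so $t\in J$ and the root lies in $V_J$. Thus $U=V_J$.

\emph{Step 2: $W_J$ has finite index for some $J\neq X$.}
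Take $J$ maximal with the property stated in Step 1. By irreducibility there are $s\notin J$ and $t\in J$ with $\ip{\alpha_s}{\alpha_t}\neq0$. Since $W_0$ is normal, it preserves $sV_J$, and so it preserves $V_J+sV_J=V_{J\cup\{s\}}$. By maximality $J=X\setminus\{s\}$.

A subgroup $W_1\leq W_0$ of index at most two acts on the line $V/V_J$ by positive scalars, and $W_J$ acts on this line trivially. Let $w\in W_1$, and let $w'$ be a shortest element of $wW_J$. By (R1), $w'\alpha_t$ is positive for all $t\in J$. The root $w'\alpha_s$ has positive $\alpha_s$-coordinate, so it is positive too. By (R1) again, $w'=e$. Hence $W_1\leq W_J$.

\emph{Step 3: the contradiction.}
By Step 2, $W_J$ contains a normal subgroup of $W$ of finite index. As $W$ is infinite, this subgroup contains some $w\neq e$. Choose $t\in X$ with $w\alpha_t$ negative. Then $v=\alpha_t-w\alpha_t$ is nonzero and has nonnegative coordinates. For every $u\in W$ we have
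\[
uv=u\alpha_t-(uwu^{-1})u\alpha_t\in V_J,
\]
because $uwu^{-1}\in W_J$ acts trivially on $V/V_J$.

On the other hand, let $v'$ be any nonzero vector with nonnegative coordinates and support $K\neq X$. By irreducibility there is $r\in X\setminus K$ with $\ip{v'}{\alpha_r}<0$, and then $rv'$ has nonnegative coordinates and support $K\cup\{r\}$. Repeating this, we find a translate of $v$ with support $X$. It cannot lie in $V_J$.
\end{proof}

\section{The affine case}\label{Sec:Affine}

In this section we apply Proposition \ref{Prop:Rho} to several families of parallel walls at once.

Let $W$ be irreducible affine, with $|X|=n+1$. We recall its Euclidean description \cite[Chapter 4]{Humphreys}. There is a reduced irreducible crystallographic root system in a Euclidean space $E$ of dimension $n$, whose roots we regard as linear functions on $E$. Let $\Sigma^+$ be its set of positive roots and $\sigma_1,\dots,\sigma_n$ its simple roots. The group $W$ is generated by the reflections in the \emph{walls} $\{\sigma=j\}$, for $\sigma\in\Sigma^+$ and $j\in\Z$. The set $X$ consists of the reflections in the walls bounding the alcove
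\[
D=\{p\in E: 0<\sigma(p)<1\text{ for all }\sigma\in\Sigma^+\},
\]
and it includes the reflections $s_i$ in $\{\sigma_i=0\}$, for $1\leq i\leq n$.

The set $\Phi$ is identified $W$-equivariantly with the set of open half-spaces bounded by walls, with $\alpha_s$ corresponding to the side of the wall of $s$ that contains $D$. In these terms (R2) says that the root sequence of a $W$-reduced word for $w$ lists the half-spaces that contain $D$ but not $wD$. The roots in a set $w\Phi^+_{s,t}$ have distinct walls, and these walls have a common point. So \emph{any set of half-spaces with parallel walls is sparse}.

\begin{theorem}\label{Thm:Affine}
Let $\AG$ be irreducible of affine type, and let $k=\lfloor |X|/2\rfloor$. Then $\Cay{F_2^k}{(F_2^+)^k}$ embeds isometrically in $\MCay$, as a retract. In particular $\MCay$ contains an isometric copy of $(\Z^k,2\|\cdot\|_\infty)$, and it is not Gromov hyperbolic if $|X|\geq4$.
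\end{theorem}

\begin{proof}
We show that $F_2^k$ is a positive retract of $\AG$.

\emph{The homomorphism.} The commutation relations in this step are familiar from the Bernstein presentation of affine braid groups; see \cite[Chapter 3]{Macdonald}. The translations in $W$ form the coroot lattice, which has finite index in the coweight lattice. So for some integer $d\geq2$, the group $W$ contains the translations $\tau_1,\dots,\tau_n$ by the vectors $\lambda_i$ defined by $\sigma_l(\lambda_i)=d\delta_{il}$. If $\lambda$ is a sum of such vectors, the half-spaces containing $D$ but not $D+\lambda$ are
\begin{equation}\label{Eq:Half}
\{\sigma<j\},\qquad \sigma\in\Sigma^+,\quad 1\leq j\leq\sigma(\lambda).
\end{equation}
Counting them gives $\ell(\tau_i\tau_l)=\ell(\tau_i)+\ell(\tau_l)$. For $l\neq i$, the reflection $s_l$ fixes $\lambda_i$ and so commutes with $\tau_i$. Its wall does not separate $D$ from $\tau_iD$, so $\ell(s_l\tau_i)=\ell(\tau_i)+1$.

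By Tits' theorem \cite[Theorem 3.4.2]{Davis}, any two $W$-reduced words for the same element of $W$ are equal in $M$. Let $y_i\in M$ be given by a $W$-reduced word for $\tau_i$. The length formulas show that $y_i$ commutes with $y_l$ and with $s_l$ for all $l\neq i$.

The Dynkin diagram on $s_1,\dots,s_n$ is a tree, and hence is bipartite. After renumbering, we may therefore assume that $s_1,\dots,s_k$ commute pairwise, since $k=\lceil n/2\rceil$. We obtain a homomorphism $\iota\colon F_2^k\to\AG$ that sends the generators $a,b$ of the $i$th factor to the positive elements $s_i^2,y_i$.

\emph{The monotone map.} For $1\leq i\leq k$, let $\Psi_i$ consist of the half-spaces
\[
\{\sigma_i>jd\}\quad\text{and}\quad\{\sigma_i<jd+1\},\qquad j\in\Z.
\]
This set is sparse. Let $\rho_i\colon\AG\to F_2$ be $\rho_{\Psi_i}$ followed by the homomorphism that sends the generators of the first kind to $a$ and those of the second kind to $b$. Then $\rho=(\rho_1,\dots,\rho_k)$ is monotone. Each $\tau_l$ preserves both kinds of half-space in $\Psi_i$, and the image of $\iota$ projects into $\langle\tau_1,\dots,\tau_k\rangle\leq W$. By \eqref{Eq:Cocycle}, $\rho\circ\iota$ is therefore a homomorphism.

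The root sequence of $s_l^2$ is $\{\sigma_l>0\},\{\sigma_l<0\}$. The first term lies in $\Psi_i$ exactly when $l=i$, and the second never does, because $d\geq2$. So $\rho_i(s_l^2)=a^{\delta_{il}}$. The root sequence of $y_l$ lists the half-spaces \eqref{Eq:Half} for $\lambda=\lambda_l$. None of them lies in $\Psi_i$ if $l\neq i$, and only $\{\sigma_i<1\}$ does if $l=i$. So $\rho_i(y_l)=b^{\delta_{il}}$. Thus $\rho\circ\iota={\rm id}$, and Lemma \ref{Lem:Retract} gives the first assertion.

\emph{The flat.} Consider the subgroup $\Z^k\leq F_2^k$ of elements $f=((ab^{-1})^{n_1},\dots,(ab^{-1})^{n_k})$. The $i$th coordinate of $f$ has $2|n_i|$ blocks, and it begins with a positive letter if $n_i\neq0$. Reading the blocks of all coordinates simultaneously gives $|f|_{(F_2^+)^k}\leq2\max_i|n_i|$. Projection to the factors and Lemma \ref{Lem:Free} give the reverse inequality. If $|X|\geq4$ then $k\geq2$, and a hyperbolic graph contains no quasi-isometrically embedded $\Z^2$.
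\end{proof}

\begin{corollary}\label{Cor:Hyp}
Suppose that $\MCay$ is Gromov hyperbolic. Then $X$ contains no irreducible affine subset with at least four elements, and no two disjoint infinite type subsets that commute with each other. If moreover $\Gamma$ has no triangle labelled $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, then $W$ is a hyperbolic group.
\end{corollary}

\begin{proof}
The monoid Cayley graph of a special subgroup embeds isometrically in $\MCay$ \cite[Proposition 2.2]{BCMR}. So Theorem \ref{Thm:Affine} excludes the affine subsets. If $T,T'$ are disjoint commuting subsets of infinite type, then applying the proof of Theorem \ref{Thm:Main} to each factor makes $F_2^2$ a positive retract of $A_{T\cup T'}=A_T\times A_{T'}$. This again gives a flat. The last assertion follows from Moussong's theorem \cite[Corollary 12.6.3]{Davis}, which says that $W$ is hyperbolic if and only if $X$ contains no such pair $T,T'$ and no irreducible affine subset with at least three elements.
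\end{proof}

\section{Conclusions}

Theorem \ref{Thm:Main}, Theorem \ref{Thm:Conj} with $\cT=\emptyset$, and the equality $\AG=MM^{-1}$ in spherical type combine to give the following characterization.

\begin{theorem}
For any Artin group $\AG$, the following are equivalent.
\begin{enumerate}
\item $\AG$ has infinite type.
\item $\MCay$ has diameter greater than two.
\item $\MCay$ has infinite diameter.
\item $\Cay{F_2}{F_2^+}$ embeds isometrically in $\MCay$.
\item The Cayley graph of $\AG$ with respect to the union of all conjugates of $M$ has infinite diameter.
\end{enumerate}
\end{theorem}

This settles the question of diameter. We have not determined exactly when $\MCay$ is hyperbolic: Corollary \ref{Cor:Hyp} gives two obstructions, and we do not know whether there are others.

\end{document}
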